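\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zmax}{\Z_{\max}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title[Generating Sets, Primes, and Growth]{Generating Sets, Primes, and Growth in Full Tropical Matrix Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a minimal and irredundant generating set for the monoid $M_n(\Zmax)$ of $n\times n$ matrices over the tropical integers for every $n\geq 2$, extending the case $n\leq 3$ due to Aird. It consists of four fixed matrices and one matrix from each prime $\cJ$-class. The analogous result holds over an anti-negative semifield exactly when the semifield is linearly ordered. The four matrices generate every regular matrix, which answers a question of Aird.
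We then determine how far $M_n(\Zmax)$ is from being finitely generated. For $n\geq 3$, the number of generators needed to obtain all matrices with finite entries in $[-k,k]$ has order $k^{n^2-3n+1}$ if $n\not\equiv 1\pmod 4$, and order $k^{n^2-3n-2}$ if $n\equiv 1\pmod 4$.
We also list the generators for $n=4$, and show that recognising prime matrices is coNP-complete when $n$ is part of the input.
\end{abstract}

\maketitle

\section{Introduction}

The generation of full matrix monoids over semirings is best understood in the boolean case. A theorem of Devadze \cite{Devadze}, proved by Konieczny \cite{Konieczny}, says that for $n\geq 3$ the monoid $M_n(\B)$ is minimally generated by four fixed matrices together with one matrix from each prime $\cJ$-class; see also Marenich \cite{Marenich}. Hivert, Mitchell, Smith and Wilson \cite{HMSW} computed these generating sets for $n\leq 8$. Prime matrices had been studied earlier over the non-negative reals \cite{BHM,RS} and over $\B$ \cite{dCG}.

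For tropical matrices, the corresponding results have been confined to small dimensions. East, Jonu\v{s}as and Mitchell \cite{EJM} treated $2\times 2$ matrices over the max-plus and min-plus natural numbers, and Niv \cite{Niv} determined which non-singular $3\times 3$ tropical matrices are products of elementary matrices. The closest work to ours is that of Aird \cite{Aird}, who proved that $M_n(\Zmax)$ is finitely generated if and only if $n\leq 2$, and found minimal and irredundant generating sets for $n\leq 3$. Aird also showed that four matrices generate all regular elements of $M_3(\Zmax)$, and asked whether this persists in every dimension \cite[Question 4.12]{Aird}. Its boolean counterpart is a theorem of Kim and Roush \cite{KR}.

In this paper we remove the restriction on the dimension, answer this question, and replace the failure of finite generation by an exact rate of growth. Let $g_n(k)$ be the least number of matrices needed to generate all elements of $M_n(\Zmax)$ whose finite entries lie in $[-k,k]$. We prove that, for fixed $n\geq 3$,
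\[
g_n(k)=\Theta\big(k^{d(n)}\big),\qquad\text{where}\quad
d(n)=\begin{cases} n^2-3n+1 & \text{if } n\not\equiv 1 \pmod 4,\\ n^2-3n-2 & \text{if } n\equiv 1\pmod 4.\end{cases}
\]
The congruence comes from a sign obstruction. A prime whose only $-\infty$ entries are the diagonal ones exists if and only if $n\not\equiv 1\pmod 4$.

Section~\ref{sec:prelim} fixes notation and collects some basic lemmas. In Section~\ref{sec:gen} we prove the analogue of Devadze's theorem over every linearly ordered anti-negative semifield, show that it fails over all other anti-negative semifields, and answer Aird's question.

In Section~\ref{sec:primes} we study the primes of $M_n(\Zmax)$. We establish the dichotomy modulo $4$ and obtain an explicit generating set for $M_4(\Zmax)$. We do not list the primes for $n\geq 5$. Instead we show that recognising them is coNP-complete, so that there is no efficient test valid in all dimensions unless $\mathrm{P}=\mathrm{NP}$.

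In Section~\ref{sec:growth} we bound $g_n(k)$ from above, and then show that the bound is sharp for every $n\geq 3$.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{Aird}. Write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$. Generating sets are semigroup generating sets. Such a set is \emph{minimal} if it has least possible cardinality, and \emph{irredundant} if no proper subset generates.

Throughout, $n\geq 2$ and $S$ is an \emph{anti-negative semifield}: a commutative semiring whose non-zero elements form a multiplicative group, and in which $x+y=0_S$ forces $x=y=0_S$. Write $x\leq y$ if $x+t=y$ for some $t\in S$. We call $S$ \emph{linearly ordered} if any two elements are comparable, and \emph{bipotent} if $x+y\in\{x,y\}$ for all $x,y$. The boolean semifield $\B$ and the tropical integers $\Zmax=(\Z\cup\{-\infty\},\max,+)$ are bipotent, and the non-negative reals are linearly ordered.

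Let $A_i(\lambda)$ be the identity matrix with its $(i,i)$ entry replaced by $\lambda$. For $i\neq j$, let $E_{ij}(\lambda)$ be the identity matrix with its $(i,j)$ entry replaced by $\lambda$, and put $E_{ij}=E_{ij}(1_S)$. Let $P_\sigma$ be the permutation matrix of $\sigma$. For $n\geq3$, let $Z_n(s)$ have $1_S$ on the diagonal and superdiagonal, $s$ in position $(n,1)$, and $0_S$ elsewhere. We write $\oplus$ for the block diagonal sum.

A position in a matrix is a \emph{cell}, and a row or column is a \emph{line}. The \emph{support} of a vector is the set of its non-zero positions, and the \emph{pattern} of a matrix is the set of its non-zero cells. Each row support of $BC$ is a union of row supports of $C$, and dually for the columns of $B$.

The group of units $GL_n(S)$ consists of the monomial matrices, and a product is a unit only if all its factors are \cite[Lemmas 2.2 and 4.1]{Aird}. The \emph{associates} of $X$ are the matrices $GXG'$ with $G,G'\in GL_n(S)$. A non-unit is \emph{composite} if it is a product of two non-units, and \emph{prime} otherwise. A product equal to a prime $X$ has exactly one non-unit factor, and this factor is an associate of $X$. Hence the $\cJ$-class of a prime is its set of associates, and any set which generates that prime meets this class.

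Call a matrix \emph{trim} if its $n$ row supports are pairwise incomparable under inclusion, and so are its $n$ column supports. In particular, a trim matrix has no zero line. The next lemma is familiar over $\B$ and the non-negative reals \cite{dCG,RS}.

\begin{lemma}\label{lem:trim}
Every prime in $M_n(S)$ is trim.
\end{lemma}
\begin{proof}
By transposition it is enough to consider rows. If row $i$ of $X$ is zero, then $X=A_i(0_S)X$ is composite. Suppose that the support $K$ of row $j$ is non-empty and contained in that of row $i\neq j$. Put $\lambda=(\sum_{k\in K}X_{jk}X_{ik}^{-1})^{-1}$. Then $\lambda X_{jk}\leq X_{ik}$ for all $k$, so $X=E_{ij}(\lambda)X'$ for some $X'$. With $\mu=\lambda(1_S+1_S)^{-1}$, we see that $X=E_{ij}(\mu)\cdot E_{ij}(\mu)X'$ is composite.
\end{proof}

When working with entries of matrices over $\Zmax$, we use $+$ for ordinary addition. Let $X=BC$ in $M_n(\Zmax)$. For each $s\in[n]$, column $s$ of $B$ and row $s$ of $C$ form a pair of vectors $(u,v)$, which we call a \emph{term} of the factorisation. It satisfies $u_i+v_j\leq X_{ij}$ for all $i,j$. We say that it \emph{covers} the cell $(i,j)$ if $u_i+v_j=X_{ij}\neq-\infty$. Every finite cell is covered by some term, and conversely any $n$ pairs with these two properties give a factorisation. The factor $B$ is a unit exactly when the supports of the $n$ vectors $u$ are distinct singletons, and dually for $C$.

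Let $\cB_k$ be the set of matrices in $M_n(\Zmax)$ whose finite entries lie in $[-k,k]$.

\begin{lemma}\label{lem:transfer}
Let $k,\lambda\in\N$ and $X\in\cB_k$. Suppose that $X'\in M_n(\Zmax)$ has the same pattern as $X$, and that $|X'_{ij}-\lambda X_{ij}|<\lambda/2n$ at every finite cell. If $X'=B'C'$, then $X=BC$ for some $B,C\in\cB_{2nk}$ with the same patterns as $B',C'$.
\end{lemma}
\begin{proof}
Fix a term $(u',v')$ of $B'C'$. We seek integer vectors $u,v$ with the same supports, such that $u_i+v_j\leq X_{ij}$ throughout, with equality at the cells covered by $(u',v')$. In the at most $2n$ unknowns $u_i$ and $-v_j$, this is a system of difference constraints. If its weighted digraph has no negative cycle, then shortest path distances give an integer solution bounded by $2nk$ in absolute value.

Consider a simple cycle, of weight $w\in\Z$. The system for $X'$ is solvable, so the same cycle has weight $w'\geq 0$ there. As the cycle has at most $2n$ arcs, $|w'-\lambda w|<\lambda$. Hence $w\geq 0$.
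\end{proof}

\section{Generating sets for full matrix monoids}\label{sec:gen}

\subsection{Matrices of arbitrary dimension}

The usual induction on the $\cJ$-order (see \cite{HMSW}) is not available, since $M_n(\Zmax)$ has infinite ascending chains of $\cJ$-classes. We apply it to patterns instead.

Let $\nu(X)$ be the number of non-zero entries of $X$. Let $\rho(X)$ be the number of sets which are unions of row supports of $X$. Sending such a union to the set of rows not supported inside it is an injection into the unions of column supports. By symmetry, $\rho(X)=\rho(X^T)$.

\begin{lemma}\label{lem:rho}
Let $X=BC$ be trim. If $B$ is not a unit then $\rho(C)>\rho(X)$, and if $C$ is not a unit then $\rho(B)>\rho(X)$.
\end{lemma}
\begin{proof}
Every union of row supports of $X$ is a union of row supports of $C$. Suppose that $\rho(C)=\rho(X)$, so that the two families of unions coincide. The minimal non-empty members of this family are the $n$ row supports of $X$, and each of them must be a row support of $C$. Thus $C$ has the same row supports as $X$, up to order. As these are incomparable, each row of $B$ has exactly one non-zero entry, and these entries lie in distinct columns. So $B$ is a unit. The second claim follows by transposition.
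\end{proof}

\begin{proposition}\label{prop:gen}
If $S$ is linearly ordered, then $M_n(S)$ is generated by the units, the primes, $E_{12}$ and $A_1(0_S)$.
\end{proposition}
\begin{proof}
The generated submonoid contains every $A_i(0_S)$ and $E_{ij}(\lambda)$. We show that it contains $X$ by downward induction on $\rho(X)$ and, for fixed $\rho(X)$, upward induction on $\nu(X)$. We may assume that $X$ is composite. Up to transposition, one of three cases occurs.

\emph{Case 1: row $i$ is zero.} Then some singleton $\{j\}$ is not a row support of $X$. Let $X'$ be obtained from $X$ by putting $1_S$ in the cell $(i,j)$. We have $X=A_i(0_S)X'$ and $\rho(X')>\rho(X)$.

\emph{Case 2: the support $K$ of row $j$ is non-empty and contained in that of row $i\neq j$.} Choose $k_0\in K$ for which $\lambda=X_{ik_0}X_{jk_0}^{-1}$ is least. We can write $X_{ik}=\lambda X_{jk}+t_k$ for all $k$, with $t_{k_0}=0_S$. Let $X'$ be obtained from $X$ by replacing row $i$ with $(t_1,\dots,t_n)$. Then $X=E_{ij}(\lambda)X'$, so $\rho(X')\geq\rho(X)$, and $\nu(X')<\nu(X)$.

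\emph{Case 3: $X$ is trim.} Write $X=BC$ with $B$ and $C$ non-units. By Lemma~\ref{lem:rho}, both $\rho(B)$ and $\rho(C)$ exceed $\rho(X)$.

In each case the induction hypothesis applies to the new factors.
\end{proof}

\begin{proposition}\label{prop:converse}
If $S$ is not linearly ordered, then the matrices in Proposition~\ref{prop:gen} do not generate $M_n(S)$.
\end{proposition}
\begin{proof}
Let $x,y\in S$ be incomparable, and suppose that $X=\left(\begin{smallmatrix}1_S&1_S\\x&y\end{smallmatrix}\right)\oplus I_{n-2}$ is a product of these matrices. A rank one summand of $X$, that is, a column times a row, is supported in a single diagonal block. The first block does not have rank one, as $x\neq y$. So $X$ is not a sum of $n-1$ matrices of rank at most one, and hence neither is any of its factors. By K\H{o}nig's theorem, the pattern of each factor contains that of a permutation matrix.

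Moving monomial matrices to the right, we obtain a unit $G$ with $XG=H_1\cdots H_m$, where each $H_s$ has all diagonal entries $1_S$ and is either prime or of the form $E_{ij}(\lambda)$. The pattern of each $H_s$ is contained in that of $XG$. In particular $XG$ has non-zero diagonal, so it has the same pattern as $X$. By Lemma~\ref{lem:trim} no $H_s$ is prime, and so each is $E_{12}(\lambda)$ or $E_{21}(\lambda)$.

Multiplying a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on the left by $E_{12}(\lambda)$ or $E_{21}(\lambda)$ adds the same element to $ad$ and to $bc$. Therefore $bc\leq ad$ in the first block of $XG$. But these two products are $\mu x$ and $\mu y$, in some order, for some $\mu\neq 0_S$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq 2$ and let $S$ be an anti-negative semifield. Let $\cG$ generate $GL_n(S)$, and let $\cP$ consist of one matrix from each prime $\cJ$-class of $M_n(S)$. Then
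\[ \cG\cup\{E_{12},\,A_1(0_S)\}\cup\cP \]
generates $M_n(S)$ if and only if $S$ is linearly ordered. In that case, this generating set is minimal if $\cG$ is minimal, and irredundant if $\cG$ is irredundant.
\end{theorem}
\begin{proof}
The first claim follows from Propositions~\ref{prop:gen} and~\ref{prop:converse}. For the rest, it suffices to show that every generating set $\Gamma$ of $M_n(S)$ contains matrices of the following four mutually exclusive kinds:
\begin{enumerate}[(i)]
\item a generating set for $GL_n(S)$;
\item a matrix from each prime $\cJ$-class;
\item a matrix with a zero row;
\item a composite matrix with no zero row.
\end{enumerate}
We saw (i) and (ii) in Section~\ref{sec:prelim}. The matrices with no zero row form a submonoid, which gives (iii).

For (iv), write $E_{12}$ as a product over $\Gamma$ and consider the first non-unit factor. It has an associate $B$ with $E_{12}=BC$ for some $C$. Clearly $B$ has no zero row. Each column support of $E_{12}$ is a union of column supports of $B$. So $B$ has columns with supports $\{1\},\{3\},\dots,\{n\}$, and a column with support $\{2\}$ or $\{1,2\}$. The former is impossible as $B$ is not a unit. Hence $B$ is not trim, and is composite by Lemma~\ref{lem:trim}.
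\end{proof}

The non-abelian group $GL_n(\Zmax)$ is generated by the first two matrices below \cite[Corollary 4.9]{Aird}, so we obtain the following.

\begin{corollary}\label{cor:Z}
For every $n\geq 2$, the monoid $M_n(\Zmax)$ is minimally and irredundantly generated by
\begin{equation}\label{eq:four}
A_1(1)P_{(1,\dots,n-1)},\quad A_1(-1)P_{(1,\dots,n)},\quad E_{12},\quad A_1(-\infty),
\end{equation}
together with one matrix from each prime $\cJ$-class.
\end{corollary}

\subsection{Regular matrices}

A matrix $X$ is \emph{regular} if $XYX=X$ for some $Y$. The next proof reduces a regular matrix to an idempotent with unit diagonal. This reduction is close to known descriptions of regular tropical matrices \cite{CGQ,IJK}, and the factorisation of such idempotents into elementary matrices appears in \cite{Niv}.

\begin{theorem}\label{thm:regular}
Let $S$ be a bipotent semifield. The regular elements of $M_n(S)$ generate the same submonoid as $GL_n(S)\cup\{E_{12},A_1(0_S)\}$.
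\end{theorem}
\begin{proof}
Units and idempotents are regular, which gives one inclusion. The zero matrix is the product of the $A_i(0_S)$, so let $X\neq 0$ be regular. After permuting rows and columns, write
\begin{equation}\label{eq:reduce}
X=\begin{pmatrix}I_r&0\\F&I\end{pmatrix}\begin{pmatrix}X'&0\\0&0\end{pmatrix}\begin{pmatrix}I_s&F'\\0&I\end{pmatrix},
\end{equation}
where $X'$ is $r\times s$ and $r+s$ is as small as possible. Then no row of $X'$ is a linear combination of the other rows, and likewise for columns. Substituting \eqref{eq:reduce} into $XYX=X$ and taking the leading block gives $X'Y'X'=X'$ for some $Y'$. Thus $H=X'Y'$ is idempotent and $HX'=X'$.

The last equation gives $H_{ii}\leq 1_S$. If $H_{ii}<1_S$, then by bipotence row $i$ of $X'$ would be a combination of the other rows. Hence $H_{ii}=1_S$, and so $X'_{ij}Y'_{ji}=1_S$ for some $j=j(i)$. For all $k$ we have
\[ X'_{kj}Y'_{ji}\leq H_{ki}\quad\text{and}\quad H_{ki}X'_{ij}\leq X'_{kj}. \]
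So column $i$ of $H$ is a non-zero multiple of column $j(i)$ of $X'$. As $X'=HX'$, the columns $j(1),\dots,j(r)$ span all columns of $X'$. Therefore $j\colon[r]\to[s]$ is onto, and $s\leq r$. By symmetry $r=s$, so $j$ is a bijection and $X'=HG$ with $G$ monomial.

Each matrix $E_{ij}(H_{ij})$, for $i\neq j$ in $[r]$, lies entrywise between $I_r$ and $H$. So the product of all of them is at least $H$, and at most a power of $H$. It therefore equals $H$. Consequently the middle factor of \eqref{eq:reduce} is a product of matrices $E_{ij}(\lambda)$, matrices $A_i(0_S)$ and a unit. The outer factors are products of matrices $E_{ij}(\lambda)$.
\end{proof}

This answers \cite[Question 4.12]{Aird}.

\begin{corollary}
For every $n\geq 2$, the four matrices \eqref{eq:four} generate every regular matrix in $M_n(\Zmax)$.
\end{corollary}

\section{Prime tropical matrices}\label{sec:primes}

From now on $S=\Zmax$ and $n\geq 3$. Call a matrix \emph{hollow} if its $-\infty$ entries are exactly those on the diagonal. A trim matrix has a $-\infty$ in every line, so hollow matrices are the densest candidates for primes. For $n\geq4$ their pattern is composite over $\B$, being a column permutation of $Z_n(1_\B)^{n-2}$. Whether a hollow matrix is prime thus depends on its entries.

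\subsection{Constructing hollow primes}

Fix a permutation $\sigma$ of $[n]$ without fixed points. Call the cells $(t,\sigma t)$ \emph{central}, and the other off-diagonal cells \emph{ordinary}. The map $\tau(t,l)=(l,\sigma t)$ permutes the ordinary cells. For each ordinary cell $(t,l)$, introduce a \emph{token} $[t,l]$. We view each orbit of $\tau$ as a directed circle on which cells and tokens alternate, with $[t,l]$ lying between $(t,l)$ and $\tau(t,l)$.

A triple $(t,i,j)$ is \emph{admissible} if $t,\sigma t,i,j$ are distinct. Its three \emph{sites} are the token $[t,i]$, the token $[t,j]$ and the cell $(i,j)$, in this order. For a hollow matrix $X$, put
\[ w(t,i,j)=X_{i,\sigma t}+X_{tj}-X_{t,\sigma t}-X_{ij}. \]

Let $\cT$ be a set of admissible triples whose third sites are ordinary cells, and no two of which share a site. A \emph{labelling} for $\cT$ assigns $0$ or $1$ to each arc between consecutive objects on the circles, subject to two rules. First, the label does not change across an object which is not a site of a triple in $\cT$. Second, for each triple in $\cT$, the labels just before and just after its three sites are related in one of the following ways:
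\begin{enumerate}[(L1)]
\item $(\alpha,\beta,\gamma)\to(\alpha,\beta,\gamma)$, where $(\alpha,\beta)\neq(1,0)$;
\item $(1,0,0)\to(0,0,1)$;
\item $(1,1,0)\to(1,0,1)$.
\end{enumerate}

\begin{lemma}\label{lem:label}
Let $X$ be hollow, with $w=1$ on $\cT$ and $w<0$ on all other admissible triples. If the only labellings for $\cT$ are the two constant ones, then $X$ is prime.
\end{lemma}
\begin{proof}
Let $X=BC$, and let $(u,v)$ be a term covering $(t,\sigma t)$. Normalise it so that $u_t=0$. Then
\[ u_l\leq X_{l,\sigma t}-X_{t,\sigma t}\quad\text{and}\quad v_l\leq X_{tl}\qquad\text{for all } l. \]
As $X$ is hollow, $u_l$ and $v_l$ are never both finite. So the term covers at most one of $(t,l)$ and $(l,\sigma t)$ for $l\notin\{t,\sigma t\}$.

Suppose that it covers a cell $(i,j)$ with $i\neq t$ and $j\neq\sigma t$. Then $(t,i,j)$ is admissible, and the slacks in the above bounds on $u_i$ and $v_j$ are non-negative integers with sum $w(t,i,j)$. Hence $(t,i,j)\in\cT$, and the term covers exactly one of $(i,\sigma t)$ and $(t,j)$. It covers neither $(t,i)$ nor $(j,\sigma t)$. In particular, no term covers two central cells. We may therefore index the terms so that term $t$ covers $(t,\sigma t)$.

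We charge each ordinary cell covered by term $t$ to a token. The cells $(t,l)$ and $(l,\sigma t)$ are charged to $[t,l]$. A cell $(i,j)$ as in the previous paragraph is charged to $[t,i]$ if term $t$ covers $(t,j)$, and to $[t,j]$ otherwise. No token is charged twice. There are as many tokens as ordinary cells, and all these cells are covered. So every token is charged exactly once, and every ordinary cell is covered exactly once.

Give the arcs before and after $[t,l]$ the labels $0,0$ if it is charged with $(t,l)$, the labels $1,1$ if it is charged with $(l,\sigma t)$, and the labels $1,0$ otherwise. The label is then unchanged across a cell charged to an adjacent token, and rises from $0$ to $1$ across any other cell.

Let $(t,i,j)\in\cT$. If term $t$ covers $(i,j)$, then (L2) or (L3) holds, according as $(i,j)$ is charged to $[t,i]$ or $[t,j]$. If not, no label changes at the three sites. Moreover, term $t$ cannot cover both $(i,\sigma t)$ and $(t,j)$, since that would give $u_i+v_j=X_{ij}+1$. So (L1) holds. We have thus obtained a labelling, which must be constant.

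If all labels are $0$, then term $t$ covers all finite cells of row $t$. So $v_l$ is finite for all $l\neq t$, and $u$ has support $\{t\}$. Thus $B$ is a unit. If all labels are $1$, then dually $C$ is a unit.
\end{proof}

If $\cT$ is empty, each circle can be labelled independently. The following construction uses three triples at a time to tie three circles together.

\begin{theorem}\label{thm:hollow}
If $n\geq 3$ and $n\not\equiv 1\pmod 4$, then $M_n(\Zmax)$ contains a hollow prime.
\end{theorem}
\begin{proof}
If $n\equiv 0,3\pmod 4$, put $N=n$ and $\sigma=(1,\dots,N)$. If $n\equiv 2\pmod 4$, put $N=n-2$ and $\sigma=(1,\dots,N)(N+1,N+2)$. In both cases $D=\lceil N/2\rceil$ is even.

Since $\tau^2(t,l)=(\sigma t,\sigma l)$, the orbits of $\tau$ in $[N]\times[N]$ are the sets
\[ O_d=\{(i,j): j-i\equiv d \text{ or } 1-d \pmod N\},\qquad 2\leq d\leq D. \]
Each has at least $N$ cells, and $|O_2|=2N$ if $N\geq 4$. When $n=N+2$, the number $N$ is even and there are two further orbits, each with $2N$ cells. They contain $(D,N+1)$ and $(D-1,N+1)$ respectively.

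Let $x$ range over the even numbers $2\leq x\leq D-2$, and put $y_x=D+1$ for these $x$. When $n=N+2$, also allow $x=D$, with $y_D=N+1$. Write $y=y_x$ and $y^*=\sigma y=y+1$. Let $\cT$ consist of the admissible triples
\[ T_1=(x,x-1,y),\qquad T_2=(y,x+1,x),\qquad T_3=(x,y^*,x+2) \]
for all these $x$. For $(t,i,j)\in\cT$, call $(i,\sigma t)$ and $(t,j)$ \emph{raised}, and call $(i,j)$ \emph{lowered}. The cells arising from $x$ lie in three runs of consecutive cells, on circles which we call $H$, $K$ and $L$. Raised and lowered cells are marked $+$ and $-$:
\[
\begin{array}{lllll}
H: & (x,x-1) & (x-1,x+1)^+ & (x+1,x)^- & (x,x+2)^+\\
K: & (x,y)^+ & (y,x+1) & (x+1,y^*)^+ & (y^*,x+2)^-\\
L: & (x-1,y)^- & (y,x)^+ & (x,y^*) & (y^*,x+1)^+.
\end{array}
\]
Here $H=O_2$ for all $x$, and the runs on $H$ for successive values of $x$ follow one another without overlap. For $x\leq D-2$ we have $K=O_{D+1-x}$ and $L=O_{D+2-x}$. For $x=D$, the circles $K$ and $L$ are the two further orbits. So every circle other than $H$ carries exactly one run. In particular, no two triples share a site, and no cell is both raised and lowered.

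Let $X$ be the hollow matrix with $5$ in the central cells, $2$ in the raised cells, $-2$ in the lowered cells and $0$ elsewhere off the diagonal. Then $w(t,i,j)=1$ if $(i,\sigma t)$ and $(t,j)$ are raised and $(i,j)$ is lowered, and $w(t,i,j)<0$ otherwise. We check that the first alternative occurs only on $\cT$, by considering each lowered cell $(i,j)$.
\begin{itemize}
\item Let $(i,j)=(x-1,y)$. A raised cell in row $x-1$ lies in column $x+1$ or $D+2$, so $t=x$ or $t=D+1$. The cell $(D+1,y)$ is not raised, so $t=x$.
\item Let $(i,j)=(x+1,x)$. A raised cell in column $x$ lies in row $y$ or $x-2$. The cell $(x+1,x-1)$ is not raised, so $t=y$.
\item Let $(i,j)=(y^*,x+2)$. If $x=D$, the only raised cell in row $y^*$ is $(y^*,x+1)$, so $t=x$. If $x\leq D-2$, a raised cell in column $x+2$ lies in row $x$ or $y_{x+2}$. Neither $(D+2,D+2)$ nor $(D+2,N+2)$ is raised, so again $t=x$.
\end{itemize}

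By Lemma~\ref{lem:label}, it remains to show that every labelling is constant. Fix $x$. The three sites of $T_1$, $T_2$ and $T_3$ lie on the circles
\[ (H,K,L),\qquad (K,L,H),\qquad (L,H,K) \]
respectively. On each of the three runs, the sites of $T_1,T_2,T_3$ occur in this order, with no other site between them. Consider the labels on $H,K,L$ just before $T_1$, and those just after $T_3$. They agree on $K$ and $L$, as these circles have no other sites. Since (L1)--(L3) preserve the sum of the three labels, they agree on $H$ too.

Suppose that this sum is $1$. By (L1) and (L2), a triple moves the label $1$ from its first site to its third, and otherwise leaves it in place. So $T_1$, $T_2$, $T_3$ act by $H\mapsto L$, $K\mapsto H$, $L\mapsto K$ respectively. Their composite is $H\mapsto K$, $K\mapsto H$, $L\mapsto K$. This has no fixed point, a contradiction.

Suppose that the sum is $2$, and trace the label $0$ backwards. By (L1) and (L3), a $0$ after the second site of a triple comes from a $0$ before its third site, and any other $0$ stays in place. So $T_3$, $T_2$, $T_1$ act by $H\mapsto K$, $L\mapsto H$, $K\mapsto L$ respectively. Their composite is $H\mapsto L$, $K\mapsto L$, $L\mapsto H$, which again has no fixed point.

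Hence the three labels are equal, and only (L1) occurs. As this holds for every $x$, the labelling is constant on each circle, and every circle has the same label as $O_2$.
\end{proof}

\begin{remark}
For $n=6$, the construction gives the prime
\[
\begin{pmatrix}
-\infty&5&2&0&-2&0\\
0&-\infty&5&2&2&0\\
0&-2&-\infty&5&0&2\\
5&0&0&-\infty&0&0\\
0&2&0&0&-\infty&5\\
0&0&2&-2&5&-\infty
\end{pmatrix}.
\]
\end{remark}

\subsection{Dimensions congruent to 1 modulo 4}

We obtain factorisations of a hollow matrix from partitions of the facets of a polytope, which is a polytrope in the sense of \cite{JK}. These are room partitions in the sense of Edmonds \cite{Edmonds}. That their signed count vanishes is a case of a theorem of V\'egh and von Stengel \cite{VvS}; we include a short proof of this case.

\begin{theorem}\label{thm:obstruction}
If $n\geq 5$ and $n\equiv 1\pmod 4$, then every hollow matrix in $M_n(\Zmax)$ is composite.
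\end{theorem}
\begin{proof}
Let $X$ be hollow, and let $\Omega$ be the set of off-diagonal cells, regarded as arcs on $[n]$. After adding a large integer to the entries of $X$, we can choose $m>0$ and reals $X'_{ij}\in(2m,3m)$, for $(i,j)\in\Omega$, which are linearly independent over $\Q$ and satisfy $|X'_{ij}-X_{ij}|<1/n$. Consider the $(n-1)$-dimensional polytope
\[ \Pi=\{y\in\R^n: y_n=0,\ y_i-y_j\leq X'_{ij}\text{ for all }(i,j)\in\Omega\}. \]
By linear independence, the arcs which are tight at a point of $\Pi$ contain no undirected cycle. So $\Pi$ is simple, and the tight arcs at each vertex form a spanning tree. We call these sets of arcs \emph{vertex trees}.

Two arcs $(i,j)$ and $(j,k)$ cannot both be tight, as this would give $y_i-y_k>4m$. Hence all arcs of a vertex tree go from some set $R$ to its complement. Each row of $\Omega$ is a vertex tree: if $y_i-y_j=X'_{ij}$ for all $j\neq i$, then $y_j-y_k<m$ for all $j\neq i$ and all $k$. Likewise each column of $\Omega$ is a vertex tree.

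We work in the real exterior algebra on generators $e_c$, for $c\in\Omega$. For a vertex tree $T=\{c_1,\dots,c_{n-1}\}$, let $\omega_T=\pm e_{c_1}\wedge\dots\wedge e_{c_{n-1}}$, where the sign is that of the determinant of the linear forms $y_i-y_j$ corresponding to $c_1,\dots,c_{n-1}$. This does not depend on the ordering of $T$. Put $\omega=\sum_T\omega_T$, and let $\partial$ be the antiderivation with $\partial e_c=1$ for all $c$.

Any $n-2$ arcs of a vertex tree define an edge of $\Pi$, and so lie in exactly two vertex trees. The two remaining forms increase in opposite directions along this edge, so the two contributions to $\partial\omega$ cancel. Thus $\partial\omega=0$, and hence $\partial(\omega^n)=0$. Now $\omega^n$ lies in the top degree $n(n-1)=|\Omega|$, where $\partial$ is injective. Therefore $\omega^n=0$. As $n-1$ is even, the $\omega_T$ commute, and so
\begin{equation}\label{eq:signed}
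\sum \omega_{T_1}\wedge\dots\wedge\omega_{T_n}=0,
\end{equation}
where the sum is over the unordered partitions of $\Omega$ into vertex trees.

Let $\theta$ be the automorphism $e_{(i,j)}\mapsto e_{(j,i)}$. Reversing an arc negates its linear form, and $n-1$ is even. So $\theta$ sends $\omega_T$ to $\omega_{T'}$ when $T$ is row $i$ and $T'$ is column $i$. On the top degree, $\theta$ acts as $(-1)^{n(n-1)/2}=1$. Hence the partition into rows and the partition into columns make equal non-zero contributions to \eqref{eq:signed}. It follows that there is a third partition $T_1,\dots,T_n$.

For each tree $T_s$, let $y\in\Z^n$ satisfy $y_i-y_j=X_{ij}$ on $T_s$. Comparing with the corresponding vertex of $\Pi$ along paths in $T_s$ gives $y_i-y_j<X_{ij}+1$, and so $y_i-y_j\leq X_{ij}$, for all $(i,j)\in\Omega$. With $R$ as above, put $u_i=y_i$ for $i\in R$ and $v_j=-y_j$ for $j\notin R$, and let the other coordinates be $-\infty$. Then $(u,v)$ is a term covering $T_s$, and these $n$ terms give a factorisation $X=BC$. If $B$ were a unit then every $T_s$ would be a row, and if $C$ were a unit then every $T_s$ would be a column. So $X$ is composite.
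\end{proof}

Three further $-\infty$ entries are enough to remove the obstruction.

\begin{proposition}\label{prop:W}
For every $n\geq 5$ there is a prime in $M_n(\Zmax)$ with exactly $n+3$ entries equal to $-\infty$.
\end{proposition}
\begin{proof}
Put $m=n-3$, and index rows and columns by $[m]\cup\{a,b,c\}$. Let the \emph{inner} block of $X$, indexed by $[m]$, be hollow, with finite entries which are distinct powers of $2$, all less than some $\Lambda\in\N$. Let the block indexed by $\{a,b,c\}$ have $2\Lambda m$ on the diagonal and $-\infty$ elsewhere. For $j\in[m]$, put
\[ X_{aj}=X_{ja}=X_{cj}=X_{jc}=\Lambda j,\qquad X_{bj}=X_{jb}=-\Lambda j. \]
Call the $3m$ sets $\{(t,j),(j,t)\}$, for $t\in\{a,b,c\}$ and $j\in[m]$, the \emph{border pairs}.

Let $X=BC$. If a term has $u_t$ and $v_{t'}$ finite with $t,t'\in\{a,b,c\}$, then $t=t'$. So $(a,a)$, $(b,b)$ and $(c,c)$ are covered by three distinct terms. The term covering $(t,t)$ covers no inner cell, since $X_{tt}+X_{ij}>X_{tj}+X_{it}$. It covers at most one cell of each border pair involving $t$, and none of the other border pairs.

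Consider one of the remaining $m$ terms, and let $U,V\subseteq[m]$ be the inner parts of the supports of $u,v$. These sets are disjoint. The inner cells covered by the term form a forest on $U\cup V$, because a signed sum of distinct powers of $2$ is non-zero. There are $m(m-1)$ finite inner cells, so each of these $m$ forests is a spanning tree of $[m]$. It follows that $|v_j-v_{j'}|<\Lambda$ for $j,j'\in V$, and similarly for $u$ on $U$.

If the term covers $(t,j)$ with $j\in[m]$, then $j$ minimises $X_{tj}-v_j$ over $V$. So $j=\min V$ when $t\in\{a,c\}$, and $j=\max V$ when $t=b$. The same holds for the cells $(j,t)$, with $U$ in place of $V$. Thus the term covers at most three border cells. If it covers three, then they lie in the columns $a,b,c$ (\emph{row type}) or in the rows $a,b,c$ (\emph{column type}).

Each of the $3m$ border pairs has a cell covered by one of these $m$ terms. So each of them covers three border cells, and each pair is used exactly once. Put $Y=U$ for a term of row type, and $Y=V$ for a term of column type. As the term varies, $\min Y$ and $\max Y$ both run through $[m]$. They therefore have the same sum, and the sets $Y$ are the $m$ singletons.

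If $\{i\}$ came from a term of column type and $\{j\}$ from a term of row type, then no term would cover $(i,j)$. So all $m$ terms have the same type, and by symmetry we may assume it is row type. Their vectors $u$ then have supports $\{1\},\dots,\{m\}$. For $t\in\{a,b,c\}$, the term covering $(t,t)$ must cover $(t,j)$ for all $j\in[m]$, so its vector $u$ has support $\{t\}$. Hence $B$ is a unit.
\end{proof}

\subsection{4-by-4 full matrix monoids}

Let $\Delta$ be the set of tuples $(p,q)=(p_1,p_2,p_3,p_4,q_1,q_2)\in\N^6$ with $p_1-p_2+p_3-p_4=q_1-q_2$. The cyclic group of order $4$ acts on $\Delta$ by $(p,q)\mapsto(p_2,p_3,p_4,p_1,q_2,q_1)$. Define
\[
W(a,b)=\begin{pmatrix}0&-\infty&-\infty&0\\-\infty&a&-\infty&0\\-\infty&-\infty&b&0\\0&0&0&-\infty\end{pmatrix},
\]
\[
Y(p,q)=\begin{pmatrix}-\infty&q_1-p_3&0&0\\0&-\infty&p_2&0\\0&0&-\infty&p_3\\p_4&0&p_2+p_4-q_2&-\infty\end{pmatrix}.
\]

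\begin{theorem}\label{thm:four}
The monoid $M_4(\Zmax)$ is minimally and irredundantly generated by the four matrices \eqref{eq:four} together with
\begin{enumerate}[(i)]
\item $Z_3(i)\oplus(0)$ and $Z_4(i)$, for $i\in\N_0$;
\item $W(a,b)$, for integers $0\leq a\leq b$;
\item $Y(p,q)$, for one tuple $(p,q)$ from each orbit on $\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:Z}, we must show that (i)--(iii) contain exactly one matrix from each prime $\cJ$-class.

Consider the row supports of a trim non-unit, up to permutations. If one is a singleton, the others are the three pairs avoiding it. If all are pairs, they form a $4$-cycle, since the columns are incomparable. Otherwise one of them is $\{1,2,3\}$, and the others are either $\{1,4\},\{2,4\},\{3,4\}$ or the remaining triples. So the four listed families account for all possible patterns.

The patterns in (i) and (ii) contain no $2\times 2$ block of finite cells, so each term of a factorisation lies in one line. In $Z_4$ and $W$, any $k$ rows with $1\leq k\leq 3$ meet more than $k$ columns. So four lines containing the pattern must be all the rows or all the columns, and one factor is a unit. The same argument applies to the first block of $Z_3\oplus(0)$. Thus every matrix with one of these patterns is prime. In (i), its class is determined by the absolute difference of the weights of its two finite generalised diagonals. In (ii), its class is determined by the multiset $\{X_{tt}-X_{t4}-X_{4t}:t\leq 3\}$ up to translation. These are invariants of the class, and the listed matrices realise each value once.

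Now let $X$ be hollow. With indices modulo $4$, put
\begin{align*}
p_t&=X_{t,t+1}+X_{t+3,t+2}-X_{t,t+2}-X_{t+3,t+1},\\
q_t&=X_{t,t+1}+X_{t+2,t+3}-X_{t,t+3}-X_{t+2,t+1}.
\end{align*}
Then $q_{t+2}=q_t$ and $p_1-p_2+p_3-p_4=q_1-q_2$. Scaling rows and columns preserves these numbers, and brings $X$ to the form $Y(p,q)$. If they are all positive, then $X$ is prime by Lemma~\ref{lem:label} with $\sigma=(1,2,3,4)$ and $\cT=\emptyset$. Indeed, $w$ takes the values $-p_t$ and $-q_t$, and there is only one circle.

For the converse, put $d_{ij}=d_{ji}=X_{ik}+X_{jl}-X_{il}-X_{jk}$ for each even permutation $(i,j,k,l)$ of $(1,2,3,4)$. These six numbers form three pairs:
\begin{gather*}
\pi_1=(d_{14},d_{23})=(p_1,p_3),\qquad \pi_2=(d_{12},d_{34})=(-p_2,-p_4),\\
\pi_3=(d_{13},d_{24})=(-q_1,q_2).
\end{gather*}
Even relabellings of the indices permute the $d_{ij}$ and permute the pairs cyclically. Transposition swaps the two members of each pair. Note also that, in a finite $2\times2$ block, we may \emph{omit} any cell on a diagonal of maximal weight: there is a term supported on the block which covers the other three cells. This gives two ways in which $X$ can be composite.

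(a) Suppose that we can choose one number from each pair so that all three are non-negative, or all three are non-positive. After transposing and relabelling, we may assume that they are $d_{12},d_{23},d_{31}$. Use row $4$ as one term, together with the blocks $\{1,2\}\times\{3,4\}$, $\{2,3\}\times\{1,4\}$ and $\{3,1\}\times\{2,4\}$. Omit $(2,4),(3,4),(1,4)$ respectively in the first case, and $(1,4),(2,4),(3,4)$ in the second.

(b) Suppose that $\pi_1\leq 0\leq\pi_2$ entrywise, that is, all $p_t\leq 0$. Use the four blocks $\{t,t+3\}\times\{t+1,t+2\}$, omitting $(t+3,t+1)$. By relabelling, $X$ is also composite if $\pi_2\leq0\leq\pi_3$ or $\pi_3\leq0\leq\pi_1$.

Let $X$ be prime. By (a), some pair is strictly positive and some pair is strictly negative. After an even relabelling, these are $\pi_1$ and $\pi_2$ in some order. By (b) we have $\pi_1>0>\pi_2$, and $\pi_3$ has one entry of each strict sign. So all $p_t>0$ and $q_1q_2>0$. The relabelling $t\mapsto -t$ permutes the $p_t$ and negates the $q_t$. Hence $X$ is an associate of $Y(p,q)$ for some $(p,q)\in\Delta$.

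Finally, an association between hollow matrices permutes rows and columns in the same way. In $Y(p,q)$, the cells $(t,t+1)$ are the only ones which lie on the heavier diagonal of both finite $2\times 2$ blocks containing them. So an association between two of these matrices involves a power of $(1,2,3,4)$. Thus they are associates exactly when their tuples lie in the same orbit.
\end{proof}

\subsection{Recognising primes}

The \emph{boolean rank} of a pattern is the least number of rectangles (products of a set of rows and a set of columns) whose union it is. Deciding whether it is at most a given $k$ is NP-complete \cite{Orlin}.

\begin{theorem}\label{thm:conp}
Deciding whether a given square matrix over $\Zmax$ is prime is coNP-complete. It remains so for matrices with entries in $\{0,-\infty\}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transfer} with $\lambda=1$, a composite matrix has a factorisation into non-units of polynomial size. So the problem is in coNP.

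Given a pattern and $k\in\N$, pad the pattern to be $r\times r$ with $r>k$, and let $Q$ be the $\{0,-\infty\}$-matrix with this pattern. Put $\ell=2r+1$ and $n=r+(r-k)\ell$. Start with the block diagonal sum of $Q$ and $r-k$ copies of $Z_\ell(0)$. For each copy and each $i\in[r]$, add two \emph{links}, each an entry $0$. One is in row $i$ of the copy and column $i$ of $Q$. The other is in row $i$ of $Q$ and column $r+1+i$ of the copy. We show that the resulting non-unit $X\in M_n(\Zmax)$ is composite if and only if $Q$ has boolean rank at most $k$.

Suppose that the rank is at most $k$. Cover $Q$ with $k$ terms. For each copy, use as terms the $\ell+1$ lines of $X$ given by its rows $1,\dots,r$ and its columns $1,r+1,\dots,\ell$. These cover the copy and its links. We have used $n$ terms, including a row and a column which each have at least two finite entries. So $X$ is composite.

Suppose that the rank exceeds $k$, and let $X=BC$. Every finite $2\times2$ submatrix of $X$ lies inside $Q$. So a term covering a cell outside $Q$ lies in one line, and a term covering a cell of a copy covers nothing in $Q$ or in another copy. Each copy needs at least $\ell$ terms, and $Q$ needs at least $k+1$. Hence some copy has exactly $\ell$ terms. As the pattern of a copy is a cycle of length $2\ell$, these terms lie in its $\ell$ rows or in its $\ell$ columns.

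Assume the former, the other case being dual. The $r$ links in the columns of this copy then need $r$ further terms, one lying in each row of $Q$. Together with $\ell$ terms for each copy, this accounts for all $n$ terms. If the terms of some other copy lay in its columns, then the links in its rows would not be covered. So the $n$ terms lie in distinct rows, and $B$ is a unit.
\end{proof}

\section{Growth of generating sets}\label{sec:growth}

Recall that $g_n(k)$ is the least cardinality of a subset of $M_n(\Zmax)$ generating a subsemigroup which contains $\cB_k$, and that $d(n)$ was defined in the introduction. Implied constants in this section depend only on $n$.

We view the pattern of $X$ as a bipartite graph on its rows and columns. Let $\gamma(X)$ be the number of edges outside a spanning forest. If the graph is connected, then $\gamma(X)=\nu(X)-2n+1$.

\subsection{Upper bounds for growth}

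\begin{lemma}\label{lem:gamma}
If $n\geq 3$ and $X\in M_n(\Zmax)$ is prime, then $\gamma(X)\leq d(n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trim}, $X$ is trim. First suppose that its graph is disconnected, and that the components have $r_i$ rows and $c_i$ columns. Then
\[ \gamma(X)\leq\sum_i(r_i-1)(c_i-1)\leq(n-2)^2. \]
Equality throughout would require a complete component with $n-1$ rows, which is impossible in a trim matrix. So $\gamma(X)\leq n^2-4n+3\leq d(n)$.

Now suppose that the graph is connected. Every line contains a $-\infty$. If a row contains only one, then no other row has a $-\infty$ in that column, and dually. So the $-\infty$ entries consist of $n-r$ entries which are alone in their row and column, together with those of an $r\times r$ submatrix having at least two in each line. Here $r=0$ or $r\geq 3$, since $r=2$ would give two rows with equal supports.

If $r\geq 3$, then there are at least $n+3$ entries $-\infty$, and $\gamma(X)\leq n^2-3n-2$. If $r=0$, then $\gamma(X)=n^2-3n+1$ and $X$ is an associate of a hollow matrix. In that case $n\not\equiv1\pmod 4$ by Theorem~\ref{thm:obstruction}.
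\end{proof}

\begin{proposition}\label{prop:upper}
For $n\geq 3$ we have $g_n(k)=O(k^{d(n)})$.
\end{proposition}
\begin{proof}
Follow the proof of Proposition~\ref{prop:gen} for $X\in\cB_k$. In Case~1 we have $X'\in\cB_k$. In Case~2 we may take $t_j=X_{ij}$ for all $j\neq k_0$, so again $X'\in\cB_k$. In Case~3 we may take $B,C\in\cB_{2nk}$, by Lemma~\ref{lem:transfer} with $\lambda=1$. The depth of the recursion is at most the number of possible values of $(\rho,\nu)$. So there is a constant $\kappa$, depending only on $n$, such that $\cB_k$ is generated by the matrices \eqref{eq:four} and one matrix from each prime $\cJ$-class meeting $\cB_{\kappa k}$.

For each pattern, fix a spanning forest. A prime $X\in\cB_{\kappa k}$ can be scaled so that its entries on the forest are $0$. The remaining $\gamma(X)$ finite entries are then alternating sums of entries of $X$ around cycles, and so are at most $2n\kappa k$ in absolute value. There are finitely many patterns, so by Lemma~\ref{lem:gamma} there are $O(k^{d(n)})$ such classes.
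\end{proof}

\subsection{The bounds are sharp}

\begin{theorem}\label{thm:growth}
For each $n\geq 3$ there are constants $c,c'>0$ such that
\[ c\,k^{d(n)}\leq g_n(k)\leq c'\,k^{d(n)}\qquad\text{for all } k\in\N, \]
where $d(n)=n^2-3n+1$ if $n\not\equiv1\pmod4$, and $d(n)=n^2-3n-2$ if $n\equiv1\pmod4$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $X$ be the prime constructed in Theorem~\ref{thm:hollow} if $n\not\equiv 1\pmod 4$, and in Proposition~\ref{prop:W} otherwise. Its graph is connected, and $\gamma(X)=d(n)$. Fix a spanning tree, and fix $k_0$ with $X\in\cB_{k_0}$. Since $g_n(k)\geq1$, we may assume that $\lambda=\lfloor k/(k_0+1)\rfloor$ is positive.

Consider the matrices $X'\in M_n(\Zmax)$ with the same pattern as $X$, such that $X'_{ij}=\lambda X_{ij}$ on the spanning tree and $|X'_{ij}-\lambda X_{ij}|<\lambda/2n$ at the other finite cells. There are at least $(\lambda/2n)^{d(n)}$ of them. They lie in $\cB_k$, and they are prime by Lemma~\ref{lem:transfer}.

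Two of these matrices which differ only by scaling rows and columns are equal, since they agree on a spanning tree. So each $\cJ$-class contains at most $(n!)^2$ of them. Any set generating $\cB_k$ meets all of their classes, and therefore
\[ g_n(k)\geq (n!)^{-2}\,(\lambda/2n)^{d(n)}. \qedhere \]
\end{proof}

\end{document}
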